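\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{IA}{Theorem \ref{main}}
\newtheorem*{IB}{Theorem \ref{factor}}
\newtheorem*{IC}{Theorem \ref{kahler}}
\newtheorem*{ID}{Theorem \ref{weights}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Hodge structures on elliptic minimal models}
\author{Claude}
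\date{Autonomous unpublished manuscript}

\begin{abstract}
We study simply connected complex varieties and compact K\"ahler manifolds
whose Sullivan minimal model is finitely generated. If the Euler
characteristic is non-zero, we prove that the mixed Hodge structure on
cohomology splits over $\QQ$ and is of CM type. The Hodge polynomial is then
the product of a Tate factor and two conjugate factors. This leads to
criteria, in terms of the Euler characteristic and the signature, for all
cohomology to be of type $(p,p)$. We also bound the total Betti number of a
smooth elliptic variety from below, which gives Hilali's inequality when the
odd homotopy has at least three times the rank of the even homotopy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Sullivan minimal model is built by adding generators one degree at a time.
Cirici and Roig \cite{CR} carried out this construction for algebras over any
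tame operad, and gave conditions under which each degree needs only finitely
many generators. A natural next question is what it means for an algebra of
geometric origin that the construction \emph{stops}. We treat this question
for the commutative operad, in complex geometry.

A simply connected space $X$ is \emph{elliptic} if $H^*(X;\QQ)$ is
finite-dimensional and its minimal model is finitely generated. Projective
spaces, flag manifolds and towers of projective bundles are elliptic. In these
examples the cohomology is of \emph{Hodge--Tate type}: it is spanned by classes
of type $(p,p)$. We ask how much of this is forced by ellipticity.

By a \emph{variety} we mean a reduced separated scheme of finite type over
$\CC$. It may be singular, reducible or non-compact. We prove:

\begin{IA}
Let $X$ be an elliptic variety or an elliptic compact K\"ahler manifold, with
$\chi(X)\neq0$. Then $H^*(X;\QQ)$ is a direct sum of pure Hodge structures of
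CM type, and the splitting of the weight filtration is multiplicative.
\end{IA}

In particular, all extension classes in the mixed Hodge structure vanish, and
the Hodge structure cannot vary in a family. The classes that are not of type
$(p,p)$ are governed by a single integer:

\begin{IB}
Let $X$ be as above. There are polynomials $P_0$ and $P_+$ with non-negative
integer coefficients such that the mixed Hodge polynomial of $X$ is
\[
P_X(t,x,y)=P_0(t,xy)\,P_+(t,x,y)\,P_+(t,y,x).
\]
Let $m=P_+(1,1,1)$. Then $m^2$ divides $\chi(X)$ and $m$ divides the signature
$\sigma(X)$. The cohomology is of Hodge--Tate type if and only if $m=1$.
\end{IB}

In the K\"ahler case the Hodge--Riemann relations give more.

\begin{IC}
Let $X$ be an elliptic compact K\"ahler manifold with $\chi(X)\neq0$ and
$\sigma(X)\neq0$. Then $m$ is a perfect square. If $H^*(X;\CC)$ is generated
by classes of types $(p,q)$ with $p=q$ or with $p,q$ even, for instance if it
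is generated in degree two, then it is of Hodge--Tate type.
\end{IC}

Our last result concerns the case $\chi(X)=0$. Write $n_{\rm odd}$ and
$n_{\rm ev}$ for the total ranks of the odd and the even homotopy groups.

\begin{ID}
Let $X$ be an elliptic space whose minimal model has positive weights, for
instance a smooth elliptic variety. Then
$\dim H^*(X;\QQ)\geq 2(n_{\rm odd}-n_{\rm ev})$. In particular, if
$n_{\rm odd}\geq3n_{\rm ev}$ then
$\dim H^*(X;\QQ)\geq\dim\pi_*(X)\otimes\QQ$.
\end{ID}

\begin{remarks}
We compare these statements with earlier work and mark their limits.
\begin{enumerate}[(1)]
\item \textit{Elliptic varieties.} Amor\'os and Biswas \cite{AB} characterized
elliptic compact K\"ahler manifolds of dimension at most three by their Hodge
diamonds. Libgober and Yokura \cite{LY} studied inequalities between the
homotopical and the cohomological Poincar\'e and mixed Hodge polynomials of
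elliptic varieties. Theorem \ref{main} holds in every dimension and concerns
the Hodge structure itself.

\item \textit{Automorphisms of complete intersections.} Kraft and Procesi
\cite{KP} and Schulze \cite{Sc} proved solvability theorems for the
automorphisms of artinian complete intersections. Solvability does not control
extension classes. The essential input to Theorem \ref{main} is the proof of
Halperin's conjecture in the recent preprint of Ma \cite{Ma}, which we apply
after changing the grading. Theorems \ref{kahler} and \ref{weights}, and the
K\"ahler case of Theorem \ref{factor}, do not depend on \cite{Ma}. Computing
the signature of a real complete intersection by deforming its equations goes
back to Eisenbud and Levine \cite{EL}.

\item \textit{Hilali's conjecture.} It predicts that
$\dim H^*(X;\QQ)\geq\dim\pi_*(X)\otimes\QQ$ for all elliptic spaces. It is
known for hyperelliptic spaces \cite{FFMM}, for two-stage spaces \cite{Am} and
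in small dimensions \cite{CM}, among other cases. Theorem \ref{weights} is an
analogue of Dixmier's bound for nilpotent Lie algebras \cite{Di}. Its proof
combines the weighted Euler characteristic used by Deninger and Singhof
\cite{DS} with the classical lower bound in the Prouhet--Tarry--Escott
problem.

\item \textit{What is not proved.} These results fall short of the two main
questions behind them. We do not decide whether every elliptic compact
K\"ahler manifold is of Hodge--Tate type, and we do not prove Hilali's
conjecture in general. For varieties, Theorem \ref{main} is optimal in two
respects: it fails when $\chi(X)=0$, and ``CM'' cannot be replaced by
``Hodge--Tate''.
\end{enumerate}
\end{remarks}

Section \ref{SecPrelim} recalls the facts we use about elliptic spaces and
Hodge structures. Section \ref{SecRigid} proves the main theorem and its
consequences for families. Section \ref{SecSlopes} degenerates a complete
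intersection to a tensor product and deduces the factorization theorem.
Section \ref{SecSign} treats K\"ahler manifolds, and Section \ref{SecWeights}
treats models with positive weights. Section \ref{SecEx} contains three
examples.

\section{Preliminaries}\label{SecPrelim}

Our references are \cite{FHT} for rational homotopy theory and \cite{PS} for
mixed Hodge structures.

\subsection{Complete intersections}
Let $\mathbf k$ be a field of characteristic zero. In this paper a
\emph{complete intersection} is a finite-dimensional graded algebra
\[
A=\mathbf k[x_1,\dots,x_n]/(f_1,\dots,f_n),
\]
where the $x_i$ have positive integer degrees and the $f_j$ are homogeneous of
positive degree. The $f_j$ then form a regular sequence, and every minimal
presentation of $A$ has as many relations as generators. The top degree of $A$
is one-dimensional, and a non-zero linear form $\int$ on it gives a
non-degenerate pairing $(a,b)\mapsto\int ab$. Over $\RR$, the \emph{signature}
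of $A$ is the signature of this pairing. It is defined up to sign.

We use the following two theorems.

\begin{theorem}[Halperin \cite{Ha}; see also {\cite[\S32]{FHT}}]\label{halperin}
If $X$ is elliptic and $\chi(X)\neq0$, then $H^*(X;\QQ)$ is a complete
intersection with generators of even degree.
\end{theorem}

\begin{theorem}[Ma {\cite[Main Theorem A]{Ma}}]\label{ma}
A complete intersection over a field of characteristic zero has no non-zero
derivation of negative degree.
\end{theorem}

\subsection{Mixed Hodge algebras}
A \emph{mixed Hodge algebra} is a finite-dimensional graded $\QQ$-algebra $H$
with a mixed Hodge structure on each $H^k$, such that the product and the unit
are morphisms of mixed Hodge structures. By Deligne \cite{De}, the cohomology
of a variety is a mixed Hodge algebra. So is the cohomology of a compact
K\"ahler manifold, where $H^k$ is pure of weight $k$.

Deligne's splitting $H^k_\CC=\bigoplus_{p,q}H^{k;p,q}$ satisfies
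\[
W_wH^k_\CC=\bigoplus_{p+q\leq w}H^{k;p,q},\qquad
F^rH^k_\CC=\bigoplus_{p\geq r}H^{k;p,q}.
\]
It is functorial and compatible with tensor products, so it makes $H_\CC$ a
trigraded algebra. It defines a homomorphism $h$ from $\Gm^2$ to the group of
graded algebra automorphisms of $H_\CC$, with $h(x,y)$ acting by $x^py^q$ on
$H^{k;p,q}$. The \emph{mixed Hodge polynomial} of $H$ is
\[
P_H(t,x,y)=\sum_{k,p,q}\dim H^{k;p,q}\,t^kx^py^q .
\]

\begin{definition}
A pure Hodge structure $H$ is \emph{of CM type} if there is a commutative
semisimple $\QQ$-subalgebra $E\subset\End(H)$ such that $E\otimes\CC$ contains
the projectors of the Hodge decomposition.
\end{definition}

Equivalently, the Mumford--Tate group of $H$ is a torus. We do not require a
polarization.

\section{Rigidity of the Hodge structure}\label{SecRigid}

Throughout this section, $H$ is a complete intersection over $\QQ$. Let $G$ be
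the identity component of its group of graded algebra automorphisms. This is a
linear algebraic group over $\QQ$. The identity component of the centre of $G$
is commutative, so it has a unique maximal torus $T$, which is defined over
$\QQ$. Note that $T$ depends only on the graded algebra $H$.

\begin{lemma}\label{central}
For every structure of mixed Hodge algebra on $H$, the homomorphism $h$ takes
values in $T_\CC$.
\end{lemma}

\begin{proof}
The Lie algebra of $G_\CC$ consists of the derivations of $H_\CC$ of degree
zero. Each is a sum of derivations that are homogeneous of some tridegree
$(0;a,b)$. Let $D$ be such a derivation with $(a,b)\neq(0,0)$.

Choose a minimal presentation of $H_\CC$ with trihomogeneous generators and
relations. Give the elements of tridegree $(k;p,q)$ the new degree
\[
Mk-ap-bq .
\]
Every generator has $k\geq1$, so for a large integer $M$ all generators have
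positive new degree. Thus $H_\CC$ is a complete intersection for the new
grading as well. In this grading $D$ has degree $-a^2-b^2<0$, and Theorem
\ref{ma} gives $D=0$.

It follows that $h(\Gm^2)$ acts trivially on the Lie algebra of $G_\CC$. Since
$G_\CC$ is connected and the characteristic is zero, $h(\Gm^2)$ is central in
$G_\CC$. As it is a torus, it lies in $T_\CC$.
\end{proof}

\begin{proposition}\label{split}
Let $H$ be a mixed Hodge algebra and a complete intersection. Then $H$ is a
direct sum of pure Hodge structures of CM type, and the splitting of the
weight filtration is multiplicative.
\end{proposition}

\begin{proof}
Let $E\subset\End(H)$ be the $\QQ$-linear span of $T(\QQ)$. The rational
points of a torus are Zariski dense, so $E\otimes\CC$ is the span of $T(\CC)$.
Hence $E$ is commutative and semisimple. By Lemma \ref{central},
$E\otimes\CC$ contains the projectors $\pi^{p,q}$ onto the spaces
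$\bigoplus_kH^{k;p,q}$.

Consider the operator
\[
w=\sum_{p,q}(p+q)\,\pi^{p,q}\in E\otimes\CC .
\]
It preserves the weight filtration and acts by $j$ on $\mathrm{Gr}^W_j$. Let
$\gamma$ be a field automorphism of $\CC$. Since $E$ and $W$ are defined over
$\QQ$, the operator $\gamma(w)$ also lies in $E\otimes\CC$, preserves $W$ and
acts by $j$ on $\mathrm{Gr}^W_j$. So $w-\gamma(w)$ is a nilpotent element of
the reduced algebra $E\otimes\CC$, and it vanishes. Therefore $w$ is defined
over $\QQ$.

The eigenspaces of $w$ give a rational splitting of $W$, and their
complexifications are sums of spaces $H^{k;p,q}$. Hence the splitting is
multiplicative and compatible with $F$. Each eigenspace is thus a pure Hodge
structure, isomorphic to the corresponding $\mathrm{Gr}^W_jH$. It is stable
under $E$, so it is of CM type.
\end{proof}

Together with Theorem \ref{halperin}, this proves:

\begin{theorem}\label{main}
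Let $X$ be an elliptic variety or an elliptic compact K\"ahler manifold, with
$\chi(X)\neq0$. Then $H^*(X;\QQ)$ is a direct sum of pure Hodge structures of
CM type, and the splitting of the weight filtration is multiplicative.
\end{theorem}

Since $T$ does not depend on the complex structure, we also obtain:

\begin{corollary}\label{finite}
Let $X$ be a closed elliptic manifold with $\chi(X)\neq0$. The K\"ahler
structures on $X$ induce only finitely many Hodge decompositions of
$H^*(X;\CC)$.
\end{corollary}

\begin{proof}
By Lemma \ref{central}, such a decomposition assigns a Hodge type $(p,q)$ to
each of the finitely many weight spaces of $T_\CC$, and it is determined by
this assignment. Moreover $0\leq p,q\leq\dim X$.
\end{proof}

\begin{corollary}
Let $f:\mathcal X\to S$ be a smooth projective morphism to a smooth connected
variety. If the fibres are elliptic with non-zero Euler characteristic, then
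the period map is locally constant and the monodromy group is finite.
\end{corollary}

\begin{proof}
In a local trivialization of $f$, the Hodge filtration varies continuously in
a finite set, so it is constant. The monodromy therefore preserves the Hodge
decomposition. It also fixes a relatively ample class, so it preserves the
Hodge metric. Since it preserves a lattice, it is finite.
\end{proof}

\section{Slopes and the factorization theorem}\label{SecSlopes}

In this section $H$ is a mixed Hodge algebra which is a complete intersection
and a direct sum of pure Hodge structures. The last condition is automatic by
Proposition \ref{split}. It implies that complex conjugation exchanges
$H^{k;p,q}$ and $H^{k;q,p}$.

Direct sums of pure real Hodge structures form a semisimple category. So we
can choose a minimal presentation
\[
H_\CC=\Sym(V)/(K),\qquad \dim K=\dim V,
\]
in which the space of generators $V$ and the space of relations
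$K\subset\Sym(V)$ are trigraded and stable under conjugation.

\begin{definition}
The \emph{slope} of an element of tridegree $(k;p,q)$, with $k>0$, is
$(p-q)/k$. We write $V=\bigoplus_\mu V_\mu$ and $K=\bigoplus_\mu K_\mu$ for the
decompositions by slope. For $f\in K_\mu$, let $f^0\in\Sym(V_\mu)$ be obtained
from $f$ by setting the variables of all other slopes equal to zero. Put
\[
R_\mu=\Sym(V_\mu)/(f^0:f\in K_\mu).
\]
\end{definition}

The slope of a monomial is an average, with positive coefficients, of the
slopes of its variables. The next two lemmas rest on this remark.

\begin{lemma}
Each $R_\mu$ is a complete intersection.
\end{lemma}

\begin{proof}
All non-constant monomials in $\Sym(V_\mu)$ have slope $\mu$. So the
projection $\Sym(V)\to\Sym(V_\mu)$ kills $K_\nu$ for $\nu\neq\mu$, and $R_\mu$
is a quotient of $H_\CC$. In particular $R_\mu$ is finite-dimensional, and
Krull's height theorem gives $\dim K_\mu\geq\dim V_\mu$. Since
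$\dim K=\dim V$, equality holds for every $\mu$.
\end{proof}

Extend $f\mapsto f^0$ linearly to $K$. For $s\in[0,1]$ define
\[
f_s=f^0+s(f-f^0),\qquad A_s=\Sym(V)/(f_s:f\in K).
\]
Each $A_s$ is trigraded and has a real structure. We have $A_1=H_\CC$ and
\[
A_0=R_0\otimes R_+\otimes R_-,\qquad
R_+=\bigotimes_{\mu>0}R_\mu,\qquad R_-=\bigotimes_{\mu<0}R_\mu .
\]
Conjugation preserves $R_0$ and exchanges $R_+$ with $R_-$.

\begin{lemma}\label{flat}
Each $A_s$ is a complete intersection, and the dimensions of its trigraded
pieces do not depend on $s$.
\end{lemma}

\begin{proof}
Suppose that $z\in V^*$ is a non-zero common zero of the $f_s$. Let $\mu$ be
the largest slope such that $z$ is non-zero on $V_\mu$. A monomial of slope
$\mu$ that does not lie in $\Sym(V_\mu)$ contains a variable of slope greater
than $\mu$, so it vanishes at $z$. Hence $f^0(z)=f_s(z)=0$ for all
$f\in K_\mu$. This contradicts $\dim R_\mu<\infty$.

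So $A_s$ is finite-dimensional, and it is a complete intersection. The Koszul
complex expresses its trigraded dimensions in terms of those of $V$ and $K$.
\end{proof}

We now compute a refinement of the signature. Call $p-q$ the \emph{charge} of
an element of tridegree $(k;p,q)$. The top degree of $H_\CC$ is a line stable
under conjugation, so it has charge zero. Choose a non-zero real linear form
$\int$ on it. The Hermitian form $\langle a,b\rangle=\int a\bar b$ is
non-degenerate, and subspaces of different charges are orthogonal. Let
$\sigma_j$ be its signature on the subspace of charge $j$, and put
\[
\sigma_H(u)=\sum_j\sigma_j\,u^j .
\]
Then $\sigma_H(1)$ is the signature of $H$.

Let $R_+^i$ be the subspace of charge $i$ in $R_+$. We have $R_+^0=\CC$ and
$R_+^i=0$ for $i<0$. Let $M$ be the charge of the top class of $R_+$, and put
$Q(u)=\sum_i\dim R_+^i\,u^i$.

\begin{proposition}\label{sign}
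There is an integer $c$ such that $\sigma_H(u)=c\,u^{-M}Q(u^2)$.
\end{proposition}

\begin{proof}
By Lemma \ref{flat}, the trigraded pieces of the $A_s$ form vector bundles
over $[0,1]$, with continuously varying products. Choose non-zero real linear
forms on the top degree that depend continuously on $s$. The resulting
Hermitian forms are non-degenerate on each charge for all $s$, so their
signatures are constant. We may therefore compute in $A_0$.

Let $B$ be the non-degenerate symmetric pairing of $R_+$. Up to a non-zero
real scalar, the Hermitian form of $A_0$ is the tensor product of the form of
$R_0$ with the form
\[
\langle a\otimes\bar b,\;a'\otimes\bar b'\rangle
=B(a,b')\,\overline{B(b,a')},\qquad a,b,a',b'\in R_+,
\]
on $R_+\otimes R_-$. The algebra $R_0$ has charge zero, so it contributes an
integer factor $c$.

The pairing $B$ matches $R_+^i$ with $R_+^{M-i}$. Hence the block
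$R_+^i\otimes\overline{R_+^j}$, which has charge $i-j$, pairs only with the
block $R_+^{M-j}\otimes\overline{R_+^{M-i}}$. If $i+j\neq M$, these two blocks
are distinct and isotropic, and together they have signature zero.

If $i+j=M$, choose a basis $(a_\alpha)$ of $R_+^i$ and the $B$-dual basis
$(b_\alpha)$ of $R_+^{M-i}$. The elements
$e_{\alpha\beta}=a_\alpha\otimes\bar b_\beta$ satisfy
\[
\langle e_{\alpha\beta},e_{\alpha'\beta'}\rangle
=\delta_{\alpha\beta'}\,\delta_{\beta\alpha'} .
\]
This is the matrix of the transposition of the two indices, whose signature is
$\dim R_+^i$. The block has charge $2i-M$. Summing over $i$ gives
$u^{-M}Q(u^2)$.
\end{proof}

For an elliptic space $X$ with $\chi(X)\neq0$, we write $\sigma(X)$ for the
signature of $H^*(X;\RR)$.

\begin{theorem}\label{factor}
Let $X$ be an elliptic variety or an elliptic compact K\"ahler manifold, with
$\chi(X)\neq0$. There are polynomials $P_0$ and $P_+$ with non-negative
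integer coefficients such that
\[
P_X(t,x,y)=P_0(t,xy)\,P_+(t,x,y)\,P_+(t,y,x).
\]
Let $m=P_+(1,1,1)$. Then $m^2$ divides $\chi(X)$ and $m$ divides $\sigma(X)$.
The cohomology is of Hodge--Tate type if and only if $m=1$.
\end{theorem}

\begin{proof}
Take $H=H^*(X;\QQ)$, and let $P_0$ and $P_+$ be the trigraded Hilbert
polynomials of $R_0$ and $R_+$. The factorization follows from Lemma
\ref{flat}. The cohomology lies in even degrees, so
$\chi(X)=P_X(1,1,1)=m^2\dim R_0$. Proposition \ref{sign} at $u=1$ gives
$\sigma(X)=cm$. Finally, $m=1$ means that $R_+=\CC$, which holds exactly when
all of $A_0$, or equivalently all of $H_\CC$, has charge zero.
\end{proof}

\begin{corollary}
Let $X$ be as in Theorem \ref{factor}. If $\chi(X)$ is square-free, or if it
is prime to $\sigma(X)$, then the cohomology of $X$ is of Hodge--Tate type.
\end{corollary}

\section{The signature of an elliptic K\"ahler manifold}\label{SecSign}

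For a K\"ahler manifold, $\sigma_H(u)$ can also be computed from the Hodge
numbers. The following is the Hodge index theorem, taken one charge at a time.

\begin{lemma}\label{index}
Let $X$ be a compact K\"ahler manifold of even complex dimension $n$, with no
cohomology in odd degrees, and let $H=H^*(X;\QQ)$. Then
\[
\sigma_H(u)=\sum_{p,q}(-1)^q\,h^{p,q}(X)\,u^{p-q}.
\]
\end{lemma}

\begin{proof}
Only $H^n$ contributes to the left side. Let $\omega$ be a K\"ahler class and
let $\mathrm{Pr}^{a,b}$ be the primitive cohomology of type $(a,b)$, where
$k=a+b\leq n$ is even. The space $H^n_\CC$ is the orthogonal sum of the spaces
$\omega^{(n-k)/2}\,\mathrm{Pr}^{a,b}$. By the Hodge--Riemann relations, the
Hermitian form is definite on each of them, with sign
\[
i^{a-b}(-1)^{k(k-1)/2}=(-1)^b .
\]
So $\mathrm{Pr}^{a,b}$ contributes $(-1)^b\dim\mathrm{Pr}^{a,b}\,u^{a-b}$ to
the left side. On the right side, the spaces $\omega^j\,\mathrm{Pr}^{a,b}$ for
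$0\leq j\leq n-k$ are counted with signs $(-1)^{b+j}$. As $n-k$ is even, these
signs add up to $(-1)^b$.
\end{proof}

\begin{theorem}\label{kahler}
Let $X$ be an elliptic compact K\"ahler manifold with $\chi(X)\neq0$ and
$\sigma(X)\neq0$. Then $m$ is a perfect square. If $H^*(X;\CC)$ is generated
by classes of types $(p,q)$ with $p=q$ or with $p,q$ even, then it is of
Hodge--Tate type.
\end{theorem}

\begin{proof}
Since $\sigma(X)\neq0$, the complex dimension of $X$ is even. Put
\[
N(u)=P_+(1,u,-u^{-1}),
\]
so that a class of type $(p,q)$ in $R_+$ is counted as $(-1)^qu^{p-q}$. This
is a polynomial with constant term $1$. Duality in $R_+$ gives
$N(u^{-1})=\pm u^{-M}N(u)$. All types have $p\equiv q\pmod 2$, so the
corresponding count for $R_-$ is $N(u^{-1})$. By Lemma \ref{index} and Theorem
\ref{factor},
\[
\sigma_H(u)=P_0(1,-1)\,N(u)\,N(u^{-1})=c'\,u^{-M}N(u)^2
\]
for an integer $c'$. Comparing with Proposition \ref{sign} gives
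$c\,Q(u^2)=c'N(u)^2$. The constant terms show that $c=c'$, and $c\neq0$
because $\sigma(X)=cm$. Therefore
\[
Q(u^2)=N(u)^2 .
\]
At $u=1$ we get $m=N(1)^2$.

Under the last hypothesis, every generator of $R_+$ has $q$ even. Then $N=Q$,
so $m=m^2$ and $m=1$.
\end{proof}

\begin{corollary}
Let $X$ be an elliptic compact K\"ahler manifold with $\chi(X)\neq0$ and
$\sigma(X)\neq0$. Suppose that $\chi(X)$ is not divisible by a fourth power
greater than $1$, or that $\sigma(X)$ is square-free, or that the cohomology
is generated in degree two. Then $X$ is of Hodge--Tate type, and it is
projective.
\end{corollary}

\begin{proof}
In each case Theorems \ref{factor} and \ref{kahler} give $m=1$. Then
$h^{2,0}(X)=0$, and $X$ is projective by Kodaira's embedding theorem.
\end{proof}

\section{Models with positive weights}\label{SecWeights}

We now drop the hypothesis on the Euler characteristic.

\begin{definition}
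A minimal Sullivan algebra $(\Lambda V,d)$ over $\CC$ has \emph{positive
weights} if $V$ has a second grading, by positive integers, such that the
induced grading of $\Lambda V$ is preserved by $d$.
\end{definition}

By Morgan \cite{Mo}, the complex minimal model of a simply connected smooth
variety has positive weights.

\begin{theorem}\label{weights}
Let $X$ be an elliptic space whose minimal model has positive weights. Then
$\dim H^*(X;\QQ)\geq2(n_{\rm odd}-n_{\rm ev})$. In particular, if
$n_{\rm odd}\geq3n_{\rm ev}$ then
$\dim H^*(X;\QQ)\geq\dim\pi_*(X)\otimes\QQ$.
\end{theorem}

\begin{proof}
Let $r=n_{\rm odd}-n_{\rm ev}$. We may assume $r\geq1$. Let $a_i$ and $b_j$ be
the weights of the even and the odd generators. Choose a bihomogeneous basis
of the cohomology. Let $\alpha_1,\dots,\alpha_s$ be the weights of its
elements of even degree, and $\beta_1,\dots,\beta_{s'}$ those of its elements
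of odd degree. In each weight the model is a finite-dimensional complex.
Taking Euler characteristics gives
\[
\sum_it^{\alpha_i}-\sum_jt^{\beta_j}
=\frac{\prod_j(1-t^{b_j})}{\prod_i(1-t^{a_i})} .
\]
The right side is not identically zero, and it vanishes to order $r$ at $t=1$.
Apply $(t\,d/dt)^l$ and set $t=1$. We obtain $s=s'$ and
\[
\sum_i\alpha_i^l=\sum_j\beta_j^l\qquad\text{for }1\leq l\leq r-1 .
\]
If $s\leq r-1$, Newton's identities would force the two families of weights to
coincide, and the left side above would vanish identically. Hence $s\geq r$,
and the cohomology has dimension $2s\geq2r$.

The last assertion follows because $2r\geq n_{\rm odd}+n_{\rm ev}$ exactly
when $n_{\rm odd}\geq3n_{\rm ev}$.
\end{proof}

\section{Three examples}\label{SecEx}

The first example shows that Theorem \ref{main} needs $\chi(X)\neq0$.

\begin{example}
Let $C$ be an elliptic curve without complex multiplication, with affine
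Weierstrass equation $g(x,y)=0$. Let $Y\subset\CC^4$ be the smooth
hypersurface $uv=g(x,y)$. The divisor $u=0$ is irreducible and isomorphic to
$\CC\times(C\setminus\{\infty\})$, and its complement is $\CC^*\times\CC^2$.
The fundamental group of the complement is generated by a meridian of the
divisor, so $Y$ is simply connected. By the Gysin sequence, its only reduced
cohomology is $H^3(Y)\cong H^1(C)(-1)$.

The symmetric square $X$ of $Y$ is a simply connected variety. Its rational
cohomology is the algebra of invariants in $H^*(Y)\otimes H^*(Y)$, which is
the exterior algebra on $H^3(Y)$. So $X$ is elliptic with $\chi(X)=0$, and
$H^3(X)$ is not of CM type.
\end{example}

The second shows that Hodge structures of CM type other than Tate structures
do occur.

\begin{example}
Let $S$ be the elliptic K3 surface $y^2=x^3+t^5(t-1)^2$. It has two fibres of
type $\mathrm{II}^*$ and one of type $\mathrm{IV}$, so its Picard number is
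$20$ (see \cite{SI}). Let $D$ be the union of the zero section, the nine
components of the first fibre, eight components of the second and two of the
third, chosen so that $D$ is connected. Then $D$ is a tree of $20$ smooth
rational curves, whose classes form a basis of $\mathrm{NS}(S)_\QQ$. Hence
\[
H^*(S/D;\QQ)=\QQ\oplus T_S\oplus H^4(S;\QQ),
\]
where the transcendental part $T_S$ has rank two and types $(2,0)$, $(0,2)$.
The intersection form on $T_S$ is non-degenerate, so this algebra is a
complete intersection of two quadrics. Thus $S/D$ is elliptic, with Euler
characteristic $4$.

To realize it by a variety, take an affine variety $\widetilde S\to S$ which
is a bundle of affine spaces (Jouanolou's trick). Let $\widetilde D$ be the
preimage of $D$, and embed it as a closed subvariety of some $\CC^N$. Gluing
$\widetilde S$ and $\CC^N$ along $\widetilde D$ gives an affine variety
$X\simeq S/D$ with $H^2(X)\cong T_S$ as Hodge structures. Here $m=2$,
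$\chi(X)=m^2$ and $|\sigma(X)|=m$. Both divisibilities in Theorem \ref{factor}
are therefore sharp, and Theorem \ref{kahler} does not extend to singular
varieties.
\end{example}

The third shows that the argument for Theorem \ref{kahler} needs the
hypothesis on the signature.

\begin{example}
Consider the algebra
\[
\CC[\omega,z,\bar z]/(z^2,\ \bar z^2,\ \omega^2-z\bar z),
\]
where $\omega$ is rational of type $(1,1)$, and $z$ has type $(2,0)$ and
rational real and imaginary parts. It is a complete intersection generated in
degree two, with Betti numbers $1,3,3,1$ and signature zero. Normalize
$\int\omega^3=1$. Then $\omega^2z=0$ and $\int\omega z\bar z=1$, so the hard
Lefschetz property and the Hodge--Riemann relations hold. But $m=2$. A proof
that all elliptic compact K\"ahler manifolds are of Hodge--Tate type would
therefore have to use more than the polarized cohomology algebra.
\end{example}

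\end{document}
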